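\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\toP}{\xrightarrow{\;\PP\;}}

\title{\itshape A short proof of the convergence of Euler approximations
for stochastic delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Three theorems of Gy\"ongy and Sabanis on stochastic delay equations
are derived, under their original hypotheses, from one maximal inequality. They
concern existence and uniqueness under local monotonicity, convergence of the
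Euler scheme in probability, and its almost sure rate. The inequality follows
in a few lines from It\^o's formula. No moment estimate and no result on
equations without delay is used.
\end{abstract}

\section{Introduction}

A stochastic delay differential equation describes a random system whose motion
depends on its history. Such equations can seldom be solved explicitly, so one
wants to know how little regularity the Euler scheme requires. Gy\"ongy and
Sabanis \cite{GS} showed that local monotonicity in the present state, with
natural continuity and growth conditions, gives a unique solution. They proved
that the scheme converges in probability if the coefficients are also
continuous in the delayed states, and they extended the almost sure rates of
\cite{G98} to delay equations. We give a short, self-contained proof of all
three results.

The proofs in \cite{GS} pass through three theorems on equations with random
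coefficients. The first, on existence, is quoted from \cite{GK,K90}. The second
introduces an auxiliary sequence of processes, applies a lemma of \cite{K90} to
it, and then identifies its limit. The third rests on four lemmas, among them a
moment inequality of Lenglart type \cite{L77}. Later approaches use either
stochastic Gronwall lemmas, as in \cite{MS} (see also \cite{RS,S13}), or
$L^p$ estimates and the Burkholder--Davis--Gundy inequality, as in \cite{KS}.
These do not reach the generality of \cite{GS}. The diffusion coefficient has
to be locally Lipschitz in the delayed states in \cite{MS}, and in the present
state in \cite{KS}.

Two observations make these tools unnecessary. First, suppose that the drift of
$|Z|^2$ is at most $L|Z|^2+\eta$. Almost sure rates call for high powers of
$|Z|$, and It\^o's formula for $|Z|^{2p}$ contains the mixed term
$|Z|^{2p-2}\eta$, which is usually handled by moment inequalities. We subtract
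the accumulated forcing \emph{before} taking the power, and consider
\[
\Big(|Z(t)|^2+h-|Z(0)|^2-\int_0^t\eta\,ds\Big)^p
\]
until the allowance $h$ is used up. There is then no mixed term, and the
discounted process is a nonnegative supermartingale. The resulting inequality,
Lemma \ref{max}, gives every estimate in this note: small increments,
non-explosion, the Cauchy property, uniqueness, convergence and both rates.

Second, we apply monotonicity with the delayed states of the \emph{scheme}. The
error caused by the delay is then evaluated at the exact solution, which does
not depend on the mesh, and dominated convergence disposes of it. All estimates
start at time zero and run up to an exit time. Thus there are no random
constants to track, and no stability theorem for random coefficients is needed.

Several ingredients are borrowed. The existence proof keeps the outline of
Krylov \cite{K90}: Euler polygons are bounded and Cauchy in probability. The
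idea in Lemma \ref{proxy}, of applying monotonicity at the frozen state, is
also taken from there. The induction over delay intervals is the classical
method of steps, as used in \cite{GS}. Comparison with the solution up to a
common exit time appears in \cite{HMS,KS}, and the use of localization and the
Borel--Cantelli lemma follows \cite{G98,GS}. For $p=1$, Lemma \ref{max} is a
known form of Lenglart's inequality; see Geiss \cite[Section 5]{Ge}. For $p>1$,
its closest relatives are \cite[Lemma 5.4]{GS} and the moment bounds that
Hudde, Hutzenthaler and Mazzonetto \cite{HHM} obtain under essentially the same
hypothesis. Our contribution is its direct proof and the reduction of all three
theorems to it. None of the cited results is used below.

Throughout, $xz$ is the scalar product in $\RR^d$, $|g|$ is the
Hilbert--Schmidt norm of a matrix, and $[t]$ is the integer part of $t$. For
$y=(y_1,\dots,y_k)\in\RR^{d\times k}$ we put $|y|=\max_j|y_j|$; the hypotheses
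below do not depend on this choice of norm. A horizon $T>0$ is fixed, $\LL$ is
the class of nonnegative integrable functions on $[0,T]$, and
\[
\|L\|_{\LL}=\int_0^TL(t)\,dt,\qquad \|Z\|_t=\sup_{0\le s\le t}|Z(s)|.
\]
For random variables, $\zeta_n=\OO(a_n)$ means that
$\sup_n|\zeta_n|/a_n<\infty$ almost surely. Time arguments of processes are
often omitted.

\section{Main Results}

Let $W$ be an $m$-dimensional Wiener martingale for a right-continuous
filtration $(\mathcal F_t)_{t\ge0}$, completed as usual. Fix $C,\tau>0$, a
continuous $\mathcal F_0$-measurable $\RR^d$-valued process $\xi$ on $[-C,0]$,
and increasing functions $\delta_1,\dots,\delta_k$ with
$-C\le\delta_j(t)\le[t/\tau]\tau$. Denote by $\mathcal X$ the set of continuous
adapted $\RR^d$-valued processes on $[-C,T]$ that equal $\xi$ on $[-C,0]$,
indistinguishable processes being identified. For $V\in\mathcal X$ write
$V^\delta(t)=(V(\delta_1(t)),\dots,V(\delta_k(t)))$.

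Given Borel functions $\beta$ and $\alpha$ on
$\RR_+\times\RR^{d\times k}\times\RR^d$, with values in $\RR^d$ and
$\RR^{d\times m}$, we look for $X\in\mathcal X$ such that
\begin{equation}\label{sdde}
dX=\beta(t,Y,X)\,dt+\alpha(t,Y,X)\,dW\quad\text{on }[0,T],\qquad Y=X^\delta.
\end{equation}
For any sequence of processes $U_n$ put $\bar U_n(t)=U_n([nt]/n)$. The Euler
approximations $X_n\in\mathcal X$ are given by
\begin{equation}\label{euler}
dX_n=\beta(t,Y_n,\bar X_n)\,dt+\alpha(t,Y_n,\bar X_n)\,dW,\qquad Y_n=X_n^\delta.
\end{equation}

We keep the labels of \cite{GS}. The following conditions are to hold for all
$R>0$ and $t\in[0,T]$, with suitable $K_R,L_R,M_R\in\LL$.
\begin{itemize}
\item[($C_1$)] For each $y$, the map $x\mapsto\beta(t,y,x)$ is continuous.
\item[($C_2$)] If $|x|,|y|\le R$, then $|\beta(t,y,x)|\le K_R(t)$.
\item[($C_3$)] If $|x|,|y|,|z|<R$, then
\[
2(x-z)\big(\beta(t,y,x)-\beta(t,y,z)\big)+|\alpha(t,y,x)-\alpha(t,y,z)|^2
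\le L_R(t)|x-z|^2.
\]
\item[($C_4$)] If $|y|\le R$ and $x\in\RR^d$, then
$2x\beta(t,y,x)+|\alpha(t,y,x)|^2\le M_R(t)(1+|x|^2)$.
\item[($C_5$)] The maps $y\mapsto\beta(t,y,x)$ and $y\mapsto\alpha(t,y,x)$ are
continuous, uniformly over $|x|\le R$.
\end{itemize}

\begin{remark}\label{rem}
By ($C_2$) and ($C_4$), $|\alpha|^2\le(1+R^2)M_R+2RK_R$ when $|x|,|y|\le R$.
We enlarge $K_R$ so that
\begin{equation}\label{bound}
|\beta(t,y,x)|+|\alpha(t,y,x)|^2\le K_R(t)\qquad\text{for }|x|,|y|\le R.
\end{equation}
Then ($C_3$) gives
$|\alpha(t,y,x)-\alpha(t,y,z)|^2\le L_R|x-z|^2+4K_R|x-z|$ for $|x|,|y|,|z|<R$,
so $\alpha$ is continuous in $x$.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.1]{GS}}]\label{exist}
Under ($C_1$)--($C_4$), equation \eqref{sdde} has exactly one solution.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{GS}}]\label{conv}
Under ($C_1$)--($C_5$), $\|X_n-X\|_T\toP0$ as $n\to\infty$.
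\end{theorem}

The rates require other conditions. They are to hold for all $R>0$ and
$t\in[0,T]$, with suitable constants $k_R$ and $c_R$.
\begin{itemize}
\item[($A_1$)] If $|x|,|y|\le R$, then $|\beta(t,y,x)|+|\alpha(t,y,x)|\le k_R$.
\item[($A_2$)] If $|x|,|x'|,|y|,|y'|<R$, then
\begin{align}
|\beta(t,y,x)-\beta(t,y',x')|&\le c_R(|y-y'|+|x-x'|),\label{lipb}\\
|\alpha(t,y,x)-\alpha(t,y',x')|^2&\le c_R(|y-y'|^2+|x-x'|^2).\label{lipa}
\end{align}
\item[($A_3$)] If $|x|,|x'|,|y|,|y'|<R$, then
\begin{align*}
2(x-x')\big(\beta(t,y,x)-\beta(t,y,x')\big)&\le c_R|x-x'|^2,\\
|\beta(t,y,x)-\beta(t,y',x)|&\le c_R|y-y'|.
\end{align*}
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.3]{GS}}]\label{rate}
Let $X$ be a solution of \eqref{sdde}. Under ($A_1$) and ($A_2$),
\[
\|X_n-X\|_T=\OO(n^{-\gamma})
\]
for all $\gamma<1/2$. If ($A_3$) is assumed in place of \eqref{lipb}, the same
is true for all $\gamma<1/4$.
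\end{theorem}

\begin{remark}
Between consecutive points of $\{j/n\}_{j\ge0}\cup\{i\tau\}_{i\ge0}$, the
coefficients in \eqref{euler} involve $X_n$ only up to the left endpoint. So
the scheme is well defined under either \eqref{bound} or ($A_1$).
\end{remark}

All three proofs use the following times. Put $T_i=i\tau\wedge T$ and fix $N$
with $T_N=T$. The assumption on the delays gives
\begin{equation}\label{steps}
\delta_j(t)\le t\wedge T_i\qquad\text{for }0\le t<T_{i+1}.
\end{equation}
For $U\in\mathcal X$ define the stopping time
\[
\rho_R(U)=T\wedge\inf\Big\{t\in[0,T]:\sup_{-C\le s\le t}|U(s)|\ge R\Big\}.
\]
On $[0,\rho_R(U))$ all present and past values of $U$ have norm less than $R$.
Almost surely, $\rho_R(U)=T$ for large $R$.

\section{Existence and Uniqueness}

Let $\mathcal A$ be the class of nonnegative progressively measurable processes
whose paths are almost surely integrable on $[0,T]$. By an It\^o process we
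mean a continuous adapted $\RR^d$-valued process with $dZ=f\,dt+g\,dW$, where
$f,g$ are progressively measurable and $|f|+|g|^2\in\mathcal A$.

\begin{lemma}\label{max}
Let $Z$ be an It\^o process, $\rho\le T$ a stopping time and $p\ge1$ an
integer. Suppose that, for some $L\in\LL$ and $\eta\in\mathcal A$,
\begin{equation}\label{hyp}
2Zf+(2p-1)|g|^2\le L|Z|^2+\eta\qquad\text{on }[0,\rho).
\end{equation}
Then, for all constants $a>0$ and $h\ge0$,
\begin{equation}\label{tail}
\PP\Big(\|Z\|_\rho^2\ge a,\ \ |Z(0)|^2+\int_0^\rho\eta\,dt\le h\Big)
\le\Big(e^{\|L\|_{\LL}}\,\frac ha\Big)^p.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
A(t)=|Z(0)|^2+\int_0^t\eta\,ds,\qquad Q=|Z|^2+h-A,\qquad
\theta=\rho\wedge\inf\{t:A(t)>h\}.
\]
Then $Q(0)=h$, and $Q\ge|Z|^2$ on $[0,\theta)$. On this interval, by It\^o's
formula, the drift of $Q^p$ equals
\begin{align*}
&pQ^{p-1}\big(2Zf+|g|^2-\eta\big)+2p(p-1)Q^{p-2}|g^{\top}Z|^2\\
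&\qquad\le pQ^{p-1}\big(2Zf+(2p-1)|g|^2-\eta\big)\le pLQ^p,
\end{align*}
the second term of the first line being absent if $p=1$. Hence
\[
S(t)=Q(t\wedge\theta)^p\exp\Big(-p\int_0^{t\wedge\theta}L\,ds\Big)
\]
is a nonnegative continuous local supermartingale with $S(0)=h^p$. By Fatou's
lemma it is a supermartingale, so $\PP(\|S\|_T\ge\lambda)\le h^p/\lambda$ for
$\lambda>0$. On the event in \eqref{tail} we have $\theta=\rho$ and
$Q\ge|Z|^2$ on $[0,\rho]$, and therefore $\|S\|_T\ge a^pe^{-p\|L\|_{\LL}}$.
\end{proof}

In the next two consequences of this lemma, $Z_n$ are It\^o processes with
coefficients $f_n,g_n$, and $\rho_n\le T$ are stopping times. The functions
$K,L\in\LL$ do not depend on $n$.

\begin{lemma}\label{incr}
If $|f_n|+|g_n|^2\le K$ on $[0,\rho_n)$, then $\|Z_n-\bar Z_n\|_{\rho_n}\toP0$.
If moreover $K$ is constant, then
$\|Z_n-\bar Z_n\|_{\rho_n}=\OO(n^{-\gamma})$ for all $\gamma<1/2$.
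\end{lemma}

\begin{proof}
Let $I$ run over the cells $[j/n,(j+1)/n)\cap[0,T]$. Since $2|z|\le1+|z|^2$,
the process $\int_0^t\one_I\,dZ_n$ satisfies \eqref{hyp} on $[0,\rho_n)$ with
$L=K$ and $\eta=2pK\one_I$. It equals $Z_n-\bar Z_n$ on $I$. Take
$h=2p\int_IK\,dt$ in \eqref{tail} and sum over the cells to get
\[
\PP\big(\|Z_n-\bar Z_n\|_{\rho_n}\ge\varepsilon\big)
\le\frac{c}{\varepsilon^{2p}}\sum_I\Big(\int_IK\,dt\Big)^p
\le\frac{c\|K\|_{\LL}}{\varepsilon^{2p}}\max_I\Big(\int_IK\,dt\Big)^{p-1},
\]
where $c$ depends only on $p$ and $K$. For $p=2$ this tends to zero. If $K$ is
constant and $\varepsilon=n^{-\gamma}$, it is at most a constant times
$n^{1-p(1-2\gamma)}$. This is summable for large $p$, and the Borel--Cantelli
lemma applies.
\end{proof}

\begin{lemma}\label{proxy}
Let $\hat Z_n$ be adapted c\`adl\`ag processes with
$\|Z_n-\hat Z_n\|_{\rho_n}\toP0$. Suppose that, for some $\eta_n\in\mathcal A$,
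\begin{equation}\label{hyp2}
|f_n|\le K\quad\text{and}\quad
2\hat Z_nf_n+|g_n|^2\le L|\hat Z_n|^2+\eta_n\qquad\text{on }[0,\rho_n),
\end{equation}
and put $B_n=|Z_n(0)|^2+\int_0^{\rho_n}\eta_n\,dt$. Then, for all $a,h>0$,
\[
\limsup_{n\to\infty}\PP\big(\|Z_n\|_{\rho_n}^2\ge a,\ B_n\le h\big)
\le2e^{2\|L\|_{\LL}}\,\frac ha.
\]
In particular, $B_n\toP0$ implies $\|Z_n\|_{\rho_n}\toP0$.
\end{lemma}

\begin{proof}
With $D_n=|Z_n-\hat Z_n|$, we have on $[0,\rho_n)$
\[
2Z_nf_n+|g_n|^2\le2L|Z_n|^2+\eta_n+(2KD_n+2LD_n^2).
\]
With probability tending to one, the integral of the bracket over $[0,\rho_n]$
is at most $h$. Apply Lemma \ref{max} with $p=1$ and with $2h$ in place of $h$.
For the last assertion let $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We first prescribe the delayed states. Given $V\in\mathcal X$, put
$b(t,x)=\beta(t,V^\delta(t),x)$ and $\sigma(t,x)=\alpha(t,V^\delta(t),x)$, and
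consider
\begin{equation}\label{frozen}
dU=b(t,U)\,dt+\sigma(t,U)\,dW,\qquad U\in\mathcal X.
\end{equation}
Define $U_n\in\mathcal X$ by $dU_n=b(t,\bar U_n)\,dt+\sigma(t,\bar U_n)\,dW$.
For $0<r<R$ let $\rho_n=\rho_R(U_n)\wedge\rho_r(V)$. By \eqref{bound} and Lemma
\ref{incr}, $\|U_n-\bar U_n\|_{\rho_n}\toP0$. We now use Lemma \ref{proxy}
twice, with $K=2K_R$.

Condition ($C_4$) gives \eqref{hyp2} for $Z_n=U_n$ and $\hat Z_n=\bar U_n$, with
$L=\eta_n=M_r$. On the event $\{\rho_n<T=\rho_r(V)\}$ we have $|U_n(0)|<r$ and
$|U_n(\rho_n)|=R$. Taking $a=R^2$ and $h=r^2+\|M_r\|_{\LL}$, we obtain
\begin{equation}\label{exit}
\limsup_{n\to\infty}\PP(\rho_n<T)\le\PP(\rho_r(V)<T)+c(r)R^{-2},
\end{equation}
where $c(r)$ does not depend on $R$.

Next let $l=l(n)\ge n$ be any sequence of integers. Condition ($C_3$) gives
\eqref{hyp2} on $[0,\rho_n\wedge\rho_l)$ for $Z_n=U_n-U_l$ and
$\hat Z_n=\bar U_n-\bar U_l$, with $L=L_R$ and $\eta_n=0$. Hence
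$\|U_n-U_l\|_{\rho_n\wedge\rho_l}\toP0$. The right side of \eqref{exit} is
arbitrarily small if first $r$ and then $R$ is chosen large, so
$\|U_n-U_l\|_T\toP0$.

Thus $(U_n)$ is Cauchy in probability for the uniform norm, and a subsequence
converges uniformly, almost surely, to some $U\in\mathcal X$. Along it
$\bar U_n\to U$ uniformly as well, since $U$ is continuous. Continuity of the
coefficients in $x$, and \eqref{bound} with a radius depending on the path,
give by dominated convergence
\[
\int_0^T\big(|b(t,\bar U_n)-b(t,U)|+|\sigma(t,\bar U_n)-\sigma(t,U)|^2\big)\,dt
\to0\quad\text{a.s.}
\]
So both integrals in the equation for $U_n$ converge in probability along the
subsequence, and $U$ solves \eqref{frozen}.

Now let $U,U'$ be solutions of \eqref{frozen} for $V,V'\in\mathcal X$, where
$V=V'$ up to time $T_i$. By \eqref{steps} the two equations have the same
coefficients on $[0,T_{i+1})$. By ($C_3$), $Z=U-U'$ satisfies \eqref{hyp} with
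$p=1$, $L=L_R$, $\eta=0$ and
$\rho=T_{i+1}\wedge\rho_R(U)\wedge\rho_R(U')\wedge\rho_R(V)$. Taking $h=0$ in
\eqref{tail} and letting $R\to\infty$, we find that $U=U'$ up to time $T_{i+1}$.

In particular \eqref{frozen} has a unique solution $\Phi(V)$. Since all
elements of $\mathcal X$ agree up to time $T_0=0$, it also follows that the
iterate $\Phi^N$ is constant on $\mathcal X$. Its value $X$ satisfies
$\Phi(X)=\Phi^{N+1}(X)=X$, and every fixed point of $\Phi$ equals $X$. The
fixed points of $\Phi$ are precisely the solutions of \eqref{sdde}.
\end{proof}

\section{Convergence in Probability}

The following notation serves for this section and the next. Let $X$ solve
\eqref{sdde}, fix an integer $R\ge2$, and put
\[
Z_n=X_n-X,\quad\hat Z_n=\bar X_n-X,\quad
\rho_n=\rho_R(X_n)\wedge\rho_R(X),\quad e_{n,i}=\|Z_n\|_{\rho_n\wedge T_i}.
\]
Since $Z_n=0$ on $[-C,0]$, we have $e_{n,0}=0$ and, by \eqref{steps},
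\begin{equation}\label{past}
|Y_n-Y|\le e_{n,i}\qquad\text{on }[0,\rho_n\wedge T_{i+1}).
\end{equation}
The events $\Omega_R=\{\sup_{-C\le t\le T}|X(t)|\le R-1\}$ increase to an event
of probability one. On $\Omega_R$, the inequality $\rho_n<T$ forces
$|X_n(\rho_n)|=R$, and hence $e_{n,N}\ge1$. Therefore
\begin{equation}\label{unstop}
\|X_n-X\|_T=e_{n,N}\qquad\text{on }\Omega_R\cap\{e_{n,N}<1\}.
\end{equation}
Finally, write $dZ_n=f_n\,dt+g_n\,dW$ and
\[
u_n=\beta(t,Y_n,X)-\beta(t,Y,X),\qquad v_n=\alpha(t,Y_n,X)-\alpha(t,Y,X),
\]
so that
\begin{equation}\label{split}
\begin{aligned}
f_n-u_n&=\beta(t,Y_n,\bar X_n)-\beta(t,Y_n,X),\\
g_n-v_n&=\alpha(t,Y_n,\bar X_n)-\alpha(t,Y_n,X).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{conv}]
By \eqref{unstop} it suffices to show that $e_{n,N}\toP0$ for each $R$. Lemma
\ref{incr}, applied to $X_n$, gives $\|Z_n-\hat Z_n\|_{\rho_n}\toP0$. On
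$[0,\rho_n)$, condition ($C_3$) and \eqref{split} give
\[
2\hat Z_n(f_n-u_n)+|g_n-v_n|^2\le L_R|\hat Z_n|^2.
\]
On the same interval $|\hat Z_n|\le2R$ and, by \eqref{bound},
\[
|f_n|,\,|u_n|\le2K_R,\qquad|g_n|,\,|v_n|,\,|g_n-v_n|\le2\sqrt{K_R}.
\]
As $|g_n|^2-|g_n-v_n|^2\le|v_n|(|g_n|+|g_n-v_n|)$, condition \eqref{hyp2} holds
with $K=2K_R$, $L=L_R$ and
\[
\eta_n=4\big(R|u_n|+\sqrt{K_R}\,|v_n|\big)\one_{[0,\rho_n)}\le8(R+1)K_R.
\]

Suppose that $e_{n,i}\toP0$, as is the case for $i=0$. Every subsequence has a
further subsequence along which $e_{n,i}\to0$ almost surely. Along the latter,
\eqref{past} and ($C_5$) show that, almost surely, $\eta_n(t)\to0$ for all
$t<T_{i+1}$, and so $\int_0^{T_{i+1}}\eta_n\,dt\to0$ by dominated convergence.
Thus $\int_0^{T_{i+1}}\eta_n\,dt\toP0$ along the whole sequence. Lemma
\ref{proxy}, with the stopping times $\rho_n\wedge T_{i+1}$, gives
$e_{n,i+1}\toP0$. After $N$ steps the theorem follows.
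\end{proof}

\begin{remark}
The proof uses less than ($C_5$). It is enough that, for almost every
$(t,\omega)$, the maps $\beta(t,\cdot,X(t))$ and $\alpha(t,\cdot,X(t))$ are
continuous at the single point $Y(t)$.
\end{remark}

\section{Rate of Convergence}

The rates come from the same induction, with a large $p$ in Lemma \ref{max}.

\begin{proof}[Proof of Theorem \ref{rate}]
Let $q=2$ if \eqref{lipb} is assumed, and $q=1$ if ($A_3$) is assumed instead.
By \eqref{unstop} it suffices to prove, for each $R$ and each $i\le N$, that
\begin{equation}\label{claim}
e_{n,i}=\OO(n^{-\gamma})\qquad\text{for all }\gamma<q/4.
\end{equation}
Put $D_n=|X_n-\bar X_n|$. By ($A_1$) and Lemma \ref{incr},
\begin{equation}\label{Drate}
\|D_n\|_{\rho_n}^q=\OO(n^{-2\gamma})\qquad\text{for all }\gamma<q/4.
\end{equation}

The next estimates hold on $[0,\rho_n)$, with constants $c$ that depend only on
$R$, $k_R$ and $c_R$. Since $|\hat Z_n|\le|Z_n|+D_n$, condition \eqref{lipa}
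gives
\[
|g_n|^2\le c\big(|Z_n|^2+|Y_n-Y|^2+D_n^2\big).
\]
Under \eqref{lipb} a bound of the same form holds for $|f_n|^2$, and hence for
$2Z_nf_n\le|Z_n|^2+|f_n|^2$. Under ($A_3$) we use \eqref{split} and
$|f_n|\le2k_R$ to get
\begin{align*}
2Z_nf_n&\le2\hat Z_n(f_n-u_n)+2|\hat Z_n||u_n|+2D_n|f_n|\\
&\le c_R|\hat Z_n|^2+2c_R|\hat Z_n||Y_n-Y|+4k_RD_n.
\end{align*}
Since $D_n\le2R$, in both cases we have, for every integer $p\ge1$,
\begin{equation}\label{onesided}
2Z_nf_n+(2p-1)|g_n|^2\le cp|Z_n|^2+cp\big(|Y_n-Y|^2+D_n^q\big).
\end{equation}

Statement \eqref{claim} is trivial for $i=0$; assume it for some $i<N$. Given
$\gamma<q/4$, choose $\mu\in(\gamma,q/4)$ and then $p$ with $2p(\mu-\gamma)>1$.
By \eqref{past},
\[
B_n:=cp\int_0^{\rho_n\wedge T_{i+1}}\big(|Y_n-Y|^2+D_n^q\big)\,dt
\le cpT\big(e_{n,i}^2+\|D_n\|_{\rho_n}^q\big).
\]
Using \eqref{claim} and \eqref{Drate} with an exponent in $(\mu,q/4)$, we see
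that almost surely $B_n\le n^{-2\mu}$ for all large $n$. On the other hand,
\eqref{onesided} and Lemma \ref{max} give
\[
\PP\big(e_{n,i+1}\ge n^{-\gamma},\ B_n\le n^{-2\mu}\big)
\le\exp(cp^2T)\,n^{-2p(\mu-\gamma)},
\]
which is summable. By the Borel--Cantelli lemma, almost surely
$e_{n,i+1}<n^{-\gamma}$ for all large $n$. This proves \eqref{claim} for $i+1$
and completes the induction.
\end{proof}

\end{document}
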